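\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ef}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\face}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand\labelenumi{(\roman{enumi})}

\title{On the combinatorial rigidity of symmetric edge polytopes}
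\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of D'Al\`i, Juhnke-Kubitzke and Koch, a simple regular matroid is determined by the unimodular equivalence class of its symmetric edge polytope. We show that the face lattice already suffices, and that this is a general phenomenon: every combinatorial isomorphism between centrally symmetric reflexive polytopes is linear. We then ask how much of the face lattice is needed. For regular matroids, we prove that knowing which sets of at most $m$ vertices lie on a common facet is equivalent to knowing the signed circuits with at most $2m-1$ elements. Finally, for graphs, we prove that the $\lfloor d/2\rfloor$-skeleton of a $d$-dimensional symmetric edge polytope determines the graphic matroid. The number $\lfloor d/2\rfloor$ is optimal for every $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

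The \emph{symmetric edge polytope} of a finite simple graph $G$ is
\[
\Pc_G=\conv\{\ef_b-\ef_a \mid a \text{ and } b \text{ are adjacent in } G\}.
\]
These centrally symmetric reflexive polytopes have been studied for their faces \cite{HJM,DDM,CRV} and their Ehrhart theory \cite{HJM,DHO,Fer}. They also occur in Vershik's program of classifying finite metric spaces by the combinatorics of their Kantorovich--Rubinstein polytopes \cite{Ver,GP}.

D'Al\`i, Juhnke-Kubitzke and Koch \cite{DJK} extended the construction to any regular matroid $\cM$, by taking the polytope $\Pc_M=\conv[M\mid -M]$ for a unimodular representation $M$ of $\cM$. Their main result says that two simple regular matroids are isomorphic if and only if their polytopes are unimodularly equivalent \cite[Theorems 3.2, 4.5 and 4.6]{DJK}. Later, Cuchilla et al.~\cite{CHPVY} showed that the finer relation of unitary equivalence corresponds to isomorphism of graphs. Both results recover the combinatorial object from the \emph{geometry} of the polytope. The purpose of this paper is to recover the matroid from the \emph{combinatorics} of the polytope, using as little of it as possible.

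Our first result needs no matroid at all. We prove in Theorem~\ref{thm:rigid} that every isomorphism between the face lattices of two centrally symmetric reflexive polytopes comes from a linear map. In particular, ``unimodularly equivalent'' can be replaced by ``combinatorially equivalent'' in the theorem of \cite{DJK} (Corollary~\ref{cor:matroids}). The theorem also covers those symmetric (co)homology polytopes of \cite{DHJ} that are reflexive. The closest earlier statements known to us are Nill's classification in the simplicial case \cite{Nill2} and the fact that combinatorially equivalent $2$-level polytopes are affinely equivalent \cite[Lemma 5]{BFF}. As in the latter, we read off the slack matrix from the face lattice. The difficulty is that our slack matrices have three different entries, and to tell them apart one has to recognize the antipodal map. We do this by a topological argument.

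Next, we determine what can be learned about a regular matroid from small sets of vertices. By Theorem~\ref{thm:local}, the sets of at most $m$ vertices of $\Pc_M$ that lie on a common facet carry exactly the same information as the signed circuits with at most $2m-1$ elements. For a matroid of rank $r$ it is therefore enough to take $m=\lceil r/2\rceil+1$, and this value is optimal.

The classical way to measure partial information about a polytope is through its skeleta; see \cite{Bayer} for a survey and \cite{PS} for matroid base polytopes. A general $d$-polytope needs its $(d-2)$-skeleton to be reconstructed. By a theorem of Perles, the $\lfloor d/2\rfloor$-skeleton is enough within the class of simplicial polytopes. Symmetric edge polytopes are usually not simplicial, and two of their vertices may generate a face of arbitrarily large dimension. Nevertheless, we prove in Theorem~\ref{thm:skeleton} that every isomorphism between the $\lfloor d/2\rfloor$-skeleta of $\Pc_G$ and $\Pc_H$, where $d=\dim\Pc_G$, is linear. This is again optimal. We prove this last result for graphs only, and leave it open for general regular matroids.

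Section~\ref{sec:prelim} fixes the terminology and contains two lemmas on regular matroids. The three theorems are proved in Sections~\ref{sec:rigid}, \ref{sec:local} and~\ref{sec:skeleton}, respectively, and Section~\ref{sec:future} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and their skeleta}
We write $V(P)$ for the vertex set of a polytope $P$, and we identify faces with their vertex sets. A set $R\subseteq V(P)$ is \emph{cofacial} if it lies in a proper face, and then $\face{R}$ denotes the smallest such face. We abbreviate $(R\setminus\{s\})\cup\{y\}$ to $R-s+y$. A polytope $P$ is \emph{centrally symmetric} if $P=-P$. A lattice polytope with the origin in its interior is \emph{reflexive} if its polar $P^\Delta$ is a lattice polytope.

An \emph{isomorphism of $k$-skeleta} is a bijection $\varphi\colon V(P)\to V(P')$ that induces a bijection between the proper faces of dimension at most $k$. If it induces a bijection between all faces, it is a \emph{combinatorial isomorphism}. We call $\varphi$ \emph{linear} if it is the restriction of a linear isomorphism between the spans of $P$ and $P'$. Equivalently, $\varphi$ and $\varphi^{-1}$ preserve linear dependencies.

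We will use two classical facts; see \cite[Chapter 12]{Gru} or \cite[Section 1]{Bayer}.

\begin{theorem}\label{thm:classical}
Let $P$ be a $d$-polytope, let $P'$ be a polytope, and let $\varphi$ be an isomorphism between their $\lfloor d/2\rfloor$-skeleta.
\begin{enumerate}
\item \textup{(Gr\"unbaum)} The dimension of $P'$ is $d$.
\item \textup{(Steinitz, Whitney)} If $d\leq3$, then $\varphi$ is a combinatorial isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Regular matroids, positive circuits and faces}
We refer to \cite{Oxley} for matroid terminology. By a \emph{unimodular representation} of a simple regular matroid of rank $r>0$ we mean an integer matrix $M$ with $r$ rows that represents the matroid and has all its $r\times r$ minors in $\{0,\pm1\}$. Let $V_M$ be the set of columns of $[M\mid-M]$. Then $\Pc_M=\conv V_M$ is reflexive with vertex set $V_M$ \cite[Theorem 4.3]{DJK}. Every linearly independent subset of $V_M$ extends, within $V_M$, to a basis of $\ZZ^r$. Every \emph{circuit}, i.e., minimally dependent subset of $V_M$, has a dependency with all coefficients equal to $\pm1$.

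A multiset of elements of $V_M$ is \emph{balanced} if its sum is zero, and a balanced circuit is called \emph{positive}. The positive circuits are the antipodal pairs $\{v,-v\}$ together with the signed circuits of $M$, viewed as subsets of $V_M$. Their indicator vectors are the extreme rays of the cone of nonnegative dependencies of $V_M$. In particular, they span all dependencies, and every balanced multiset is a disjoint union of positive circuits.

For a graph $G$, the polytope $\Pc_G$ is unimodularly equivalent to $\Pc_M$ for a unimodular representation $M$ of its graphic matroid \cite[Section 3]{DJK}. We identify the vertex $\ef_b-\ef_a$ with the \emph{arc} $(a,b)$, which has \emph{tail} $a$ and \emph{head} $b$. The positive circuits are then the antipodal pairs and the directed cycles. Directed cycles are always simple and of length at least three.

The next lemma is a form of linear programming duality. For graphs, descriptions of faces in terms of cycles are well known; compare \cite{GP,HJM,CRV}.

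\begin{lemma}\label{lem:faces}
A nonempty set $R\subseteq V_M$ is cofacial if and only if $|C\cap R|\leq|C|/2$ for every positive circuit $C$. In this case $\face{R}$ is the union of $R$ and the sets $-(C\setminus R)$, where $C$ ranges over the positive circuits with $|C\cap R|=|C|/2$.
\end{lemma}

\begin{proof}
Suppose that $u\in\Pc_M^\Delta$ takes the value $1$ on $R$, and let $C$ be a positive circuit. Then
\[
0=\sum_{v\in C}u\cdot v\geq|C\cap R|-|C\setminus R|,
\]
and equality forces $u$ to be $-1$ on $C\setminus R$. This proves that the condition is necessary and that the listed vertices belong to $\face R$.

Conversely, suppose that $\sum_{v\in R}v=\sum_{v\in V_M}\lambda_vv$ with all $\lambda_v\geq0$. Write the nonnegative dependency $\sum_{v\in R}v+\sum_v\lambda_v(-v)=0$ as a combination of positive circuits $C_i$ with coefficients $\alpha_i>0$. Then
\[
\sum_i\alpha_i\bigl(2|C_i\cap R|-|C_i|\bigr)\geq|R|-\sum_v\lambda_v.
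\]
If $R$ is not cofacial, its barycenter is an interior point, so we can arrange $\sum\lambda_v<|R|$. Hence some $C_i$ violates the condition. If $R$ is cofacial and $w\in\face R\setminus R$, we can arrange $\sum\lambda_v=|R|$ and $\lambda_w>0$. Then every $C_i$ has exactly half of its elements in $R$, and one of them contains $-w\notin R$.
\end{proof}

We also need a version of the standard rounding property of totally unimodular matrices; compare \cite[Theorem 19.3]{Sch}.

\begin{lemma}\label{lem:parity}
Let $J\subseteq X\subseteq V_M$, and assume that every circuit contained in $X$ has an even number of elements in $J$. Then there is a lattice point $u$ of $\Pc_M^\Delta$ such that $\{v\in X\mid u\cdot v\neq0\}=J$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent subset of $X$. Choose $z\in\ZZ^r$ whose product with $v\in I$ is $1$ if $v\in J$ and $0$ otherwise. Looking at fundamental circuits, we see that for every $v\in X$ the integer $z\cdot v$ is odd exactly when $v\in J$. The polytope
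\[
\{w\in\RR^r\mid \lfloor z\cdot v/2\rfloor\leq w\cdot v\leq\lceil z\cdot v/2\rceil\text{ for all }v\in V_M\}
\]
contains $z/2$. Any vertex $w$ of it takes integer values on a basis of $\ZZ^r$, and hence is a lattice point. The vector $u=z-2w$ has the required properties.
\end{proof}

The following example will show that our bounds are optimal.

\begin{example}\label{ex:cycle}
Let $G$ be the cycle of length $n$, so that $\dim\Pc_G=n-1$. By Lemma~\ref{lem:faces}, a set of arcs without antipodal pairs is cofacial if it has at most $n/2$ elements, and is a face if it has fewer than $n/2$ elements. Moreover, it is linearly independent if it has fewer than $n$ elements. Hence, for $k+1<n/2$, the $k$-skeleton of $\Pc_G$ is that of the $n$-dimensional cross-polytope. The latter is the symmetric edge polytope of any tree with $n$ edges.
\end{example}

\section{Uniqueness up to linear equivalence}\label{sec:rigid}

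In this section we leave matroids aside and prove the following.

\begin{theorem}\label{thm:rigid}
Every combinatorial isomorphism between two centrally symmetric reflexive polytopes is linear.
\end{theorem}

Let $P\subseteq\RR^d$ be a centrally symmetric reflexive polytope with vertex set $V$. For a facet $F$, let $u_F\in\ZZ^d$ be the corresponding vertex of $P^\Delta$, and let $\one_F\in\RR^V$ be the indicator function of $F$. Since $u_F\cdot v$ is an integer between $-1$ and $1$, we have
\begin{equation}\label{eq:slack}
u_F\cdot v=\one_F(v)-\one_{-F}(v)\qquad\text{for all }v\in V.
\end{equation}
The task is thus to find the map $F\mapsto-F$ inside the face lattice. We use a classical fact, closely related to Milnor's work on free involutions \cite{Mil}, and recall its proof.

\begin{lemma}\label{lem:involution}
A continuous involution $T$ of the sphere $S^n$ without fixed points sends some point to its antipode.
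\end{lemma}

\begin{proof}
This is clear for $n=0$, so let $n>0$. If $Tx\neq-x$ for all $x$, then $g(x)=(x+Tx)/\|x+Tx\|$ is well defined. It is homotopic to the identity, by normalizing $x+sTx$ for $s\in[0,1]$. On the other hand, $g$ factors through the double covering $S^n\to S^n/T$, which induces the zero map on $H_n(-;\ZZ/2)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:antipode}
Let $P$ be a centrally symmetric reflexive polytope. Let $\tau$ be a combinatorial automorphism of $P$ of order two that maps no nonempty proper face to itself. Then $\tau(v)=-v$ for every vertex $v$.
\end{proposition}

\begin{proof}
Write $\sigma(v)=-v$. Both $\sigma$ and $\tau$ act orthogonally on $\RR^V$ by permuting coordinates, and both preserve the span $W$ of the vectors $\one_F$, where $F$ runs over the facets. Let $L\subseteq\RR^V$ consist of the restrictions of linear functions on $\RR^d$. We regard elements of $L$ also as functions on $\RR^d$. The vectors $u_F$ span $\RR^d$, so \eqref{eq:slack} gives
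\[
L=(1-\sigma)W=\{f\in W\mid\sigma f=-f\}.
\]
Set $U=\{f\in L\mid\tau f=-f\}$. It suffices to show that $U=L$. Assume otherwise. Then
\[
Z=\{x\in\partial P\mid f(x)=0\text{ for all }f\in U\}
\]
is a nonempty centrally symmetric sphere.

Subdivide $\partial P$ barycentrically, using for each face $F$ the average $b_F$ of its vertices. Define $T\colon\partial P\to\partial P$ and $\mu\colon\partial P\to\RR^V$ to be affine on each simplex, with $T(b_F)=b_{\tau F}$ and $\mu(b_F)=\one_F/|F|$. Then $T$ is an involution. It has no fixed point, because the smallest face containing one would be invariant under $\tau$. Moreover,
\[
\mu(-x)=\sigma\mu(x),\qquad\mu(Tx)=\tau\mu(x),\qquad f\cdot\mu(x)=f(x)\quad\text{for }f\in L.
\]
It follows that $f(Tx)=-f(x)$ for $f\in U$, so $T$ preserves $Z$. By Lemma~\ref{lem:involution}, there is $x\in Z$ with $Tx=-x$.

The vector $\nu=\mu(x)-\mu(-x)$ satisfies $\sigma\nu=\tau\nu=-\nu$. Its orthogonal projection $\bar\nu$ onto $W$ satisfies the same equations, so $\bar\nu\in U$. As $x\in Z$, we get
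\[
\bar\nu\cdot\bar\nu=\bar\nu\cdot\nu=2\bar\nu(x)=0.
\]
Thus $\nu$ is orthogonal to $W$, and hence $2f(x)=f\cdot\nu=0$ for every $f\in L$. This means that $x=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\varphi\colon V(P)\to V(P')$ be a combinatorial isomorphism. Applying Proposition~\ref{prop:antipode} to $\tau(v)=\varphi^{-1}(-\varphi(v))$ shows that $\varphi(-v)=-\varphi(v)$. By \eqref{eq:slack}, we then have $u_{\varphi(F)}\cdot\varphi(v)=u_F\cdot v$ for every facet $F$ and every vertex $v$. A linear combination of vertices is zero if and only if all facet normals vanish on it. Hence $\varphi$ and $\varphi^{-1}$ preserve linear dependencies.
\end{proof}

\begin{corollary}\label{cor:matroids}
Let $M$ and $N$ be unimodular representations of the simple regular matroids $\cM$ and $\cN$. The following are equivalent:
\begin{enumerate}
\item $\cM$ and $\cN$ are isomorphic;
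\item $\Pc_M$ and $\Pc_N$ are unimodularly equivalent;
\item $\Pc_M$ and $\Pc_N$ are combinatorially equivalent.
\end{enumerate}
Moreover, every combinatorial isomorphism between $\Pc_M$ and $\Pc_N$ is given by a matrix in $\mathrm{GL}_r(\ZZ)$, where $r$ is the common rank.
\end{corollary}

\begin{proof}
That (i) implies (ii) is \cite[Theorem 3.2]{DJK}, and (ii) clearly implies (iii). By Theorem~\ref{thm:rigid}, a combinatorial isomorphism is given by an invertible matrix $A$ with $AV_M=V_N$. Both vertex sets generate $\ZZ^r$, so $A\in\mathrm{GL}_r(\ZZ)$. Finally, $AM$ and $N$ agree up to the order and the signs of their columns, which gives (i).
\end{proof}

\begin{example}
Theorem~\ref{thm:rigid} cannot be strengthened in any of the obvious ways. The reflexive quadrilaterals $Q=\conv\{\pm\ef_1,\pm\ef_2\}$ and $\conv\{\pm\ef_2,\ef_1,\ef_2-\ef_1\}$ are not linearly isomorphic, so both polytopes have to be centrally symmetric. Centrally symmetric hexagons form infinitely many linear equivalence classes, so reflexivity cannot be dropped. Finally, $Q$ and $[-1,1]^2$ show that the linear map need not be unimodular when the vertices do not generate the lattice.
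\end{example}

\section{Cofacial sets and short circuits}\label{sec:local}

We now return to regular matroids, and describe exactly what the small cofacial sets know about them.

\begin{theorem}\label{thm:local}
Let $M$ and $N$ be unimodular representations of simple regular matroids, and let $m\geq2$. For a bijection $\varphi\colon V_M\to V_N$, the following are equivalent:
\begin{enumerate}
\item a set of at most $m$ vertices is cofacial if and only if its image is;
\item a set of at most $2m-1$ vertices is a positive circuit if and only if its image is.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:faces} shows that (ii) implies (i). Assume (i), and identify $V_M$ with $V_N$ through $\varphi$. For a vector $u$ and a set $X$ of vertices, write $u(X)=\sum_{v\in X}u\cdot v$.

\smallskip
\emph{Step 1: antipodal pairs.} We claim that $w=-v$ if and only if $\{v,w\}$ is not cofacial and every other vertex is cofacial with $v$ or with $w$. By Lemma~\ref{lem:faces}, a pair that is neither cofacial nor antipodal lies in a positive circuit of size three. (This is a special case of \cite[Proposition 4.1]{Nill1}.) The third element of that circuit is cofacial with neither member of the pair. Conversely, if $y\neq\pm v$ were cofacial with neither $v$ nor $-v$, then $y$ would be the midpoint of the vertices $y+v$ and $y-v$. This proves the claim, so $\varphi(-v)=-\varphi(v)$.

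\smallskip
\emph{Step 2: odd circuits.} Let $C$ be a positive circuit of size $2p+1\leq2m-1$, say of $M$. By induction, and after changing signs, $M$ and $N$ have the same odd circuits of smaller size. No $(p+1)$-subset of $C$ is cofacial. Hence a lattice point $u$ of $\Pc_N^\Delta$ takes each of the values $\pm1$ at most $p$ times on $C$. So $u$ vanishes somewhere on $C$, and $u(C)=0$ if it vanishes only once.

By Lemma~\ref{lem:parity} with $J=X=C$, the set $C$ must contain an odd circuit of $N$. By induction, this circuit is all of $C$. Split $C=C^+\sqcup C^-$ according to the signs of its dependency in $N$. For $v\in C$, Lemma~\ref{lem:parity} provides a $u$ whose support on $C$ is $J=C-v$. Then $u(C)=0$ and $u(C^+)=u(C^-)$, so $u(C^+)=0$ and $|J\cap C^+|$ is even. This cannot hold both for some $v\in C^+$ and for some $v\in C^-$. Hence one of the two parts is empty, and $C$ is a positive circuit of $N$.

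\smallskip
\emph{Step 3: even circuits.} Suppose that (ii) fails, and let $C$ be a smallest multiset that is balanced in exactly one of $M$ and $N$, say in $M$. Then $C$ is a positive circuit of $M$ with $|C|\leq 2m-1$. By the previous steps, $|C|=2p$ with $2\leq p\leq m-1$.

Let $S$ be a $(p+1)$-subset of $C$. It is not cofacial, so there is a positive circuit $D$ of $N$ with $|D\cap S|>|D|/2$. In particular, $|D|\leq2p+1$. If $D$ were balanced in $M$, then so would be the multiset formed by $C\setminus D$ and $-(D\setminus C)$. This multiset has fewer than $2p$ elements, so it would be balanced in $N$, and then so would $C$. Therefore $D$ is not balanced in $M$. By minimality and Step~2, it follows that $|D|=2p$ and $S\subseteq D$. Consequently
\[
u(S)=-u(D\setminus S)\leq p-1\qquad\text{for all }u\in\Pc_N^\Delta.
\]

Since $S$ was arbitrary, a lattice point $u$ of $\Pc_N^\Delta$ takes each of the values $\pm1$ at most $p$ times on $C$, and at most $p-1$ times if it vanishes somewhere on $C$. So $u$ cannot have exactly one zero on $C$, and $u(C)=0$ if it has no zero or two zeros.

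By Lemma~\ref{lem:parity}, the set $C$ is therefore dependent in $N$. Its proper subsets are independent in $N$ by minimality, so $C=C^+\sqcup C^-$ is a circuit of $N$. As it is not positive, we can pick $v\in C^+$ and $v'\in C^-$. Arguing as in Step~2, we find that $|J\cap C^+|$ is even both for $J=C$ and for $J=C-v-v'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:half}
Let $M$ have rank $r$. If $\varphi\colon V_M\to V_N$ satisfies condition \textup{(i)} of Theorem~\ref{thm:local} with $m=\lceil r/2\rceil+1$, then $\varphi$ is linear. In particular, $M$ and $N$ represent isomorphic matroids.
\end{corollary}

\begin{proof}
All positive circuits of $M$ have at most $r+1\leq2m-1$ elements, so $\varphi$ extends to a linear surjection. Hence $N$ has rank at most $r$, and the same argument applies to $\varphi^{-1}$.
\end{proof}

\begin{example}
For $r\geq2$, the value of $m$ in Corollary~\ref{cor:half} cannot be lowered. Indeed, by Example~\ref{ex:cycle}, the cofacial sets of size at most $\lceil r/2\rceil$ do not distinguish the cycle of length $r+1$ from a tree with $r+1$ edges. At the other extreme, the cycle space of a chordal graph is spanned by triangles. Hence cofacial \emph{pairs} already determine the matroid within the class of chordal graphs.
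\end{example}

\section{The middle skeleton of a symmetric edge polytope}\label{sec:skeleton}

A skeleton does not tell us directly which small sets are cofacial, since a few vertices may generate a face of high dimension. For instance, the two arcs of a path joining the vertices of degree $n$ in $K_{2,n}$ generate a facet. So the following result does not follow from Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:skeleton}
Let $G$ and $H$ be finite simple graphs, and let $d=\dim\Pc_G\geq1$. Every isomorphism between the $\lfloor d/2\rfloor$-skeleta of $\Pc_G$ and $\Pc_H$ is linear. In particular, these skeleta are isomorphic if and only if the graphic matroids of $G$ and $H$ are isomorphic.
\end{theorem}

\begin{example}
By Example~\ref{ex:cycle}, for every $d\geq2$ the cycle of length $d+1$ and a tree with $d+1$ edges give isomorphic $(\lfloor d/2\rfloor-1)$-skeleta. So Theorem~\ref{thm:skeleton} is optimal. For odd $d$, one can replace the tree by a cycle of length $d$ with a pendant edge, and then both polytopes have dimension $d$.
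\end{example}

The rest of this section is devoted to the proof. The idea is to find half of a cycle of $G$ as a minimal obstruction to being a face, to extend it to a cycle of $H$, and to show that the extension cannot leave the original cycle.

By Theorem~\ref{thm:classical}, we have $\dim\Pc_H=d$, and the case $d\leq3$ follows from Theorem~\ref{thm:rigid}. So let $k=\lfloor d/2\rfloor\geq2$. Gluing connected components at a vertex changes the polytopes only by a linear isomorphism. We may therefore assume that $G$ and $H$ are connected, and then
\begin{equation}\label{eq:vertices}
\text{$G$ and $H$ have at most $2k+2$ vertices.}
\end{equation}

We identify the arcs of $G$ and $H$ through the given isomorphism. A multiset of arcs is \emph{common} if it is balanced in both graphs. We must show that a multiset balanced in one of the graphs is common. A face is \emph{small} if it has dimension at most $k$. The two polytopes have the same small faces, so if $\face R$ is small in one of them, it is the same set in the other. Unless stated otherwise, $\face R$ and all graph-theoretic notions refer to $G$.

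Two arcs are \emph{consecutive} if the head of one is the tail of the other. A directed cycle is \emph{$R$-heavy} if at least half of its arcs lie in $R$. If $R$ has no antipodal pair, then by Lemma~\ref{lem:faces} the $R$-heavy cycles decide whether $R$ is cofacial, and they determine $\face R$. If no two arcs of $R$ are consecutive, then every $R$-heavy cycle alternates between $R$ and its complement, and $R$ is cofacial.

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
Antipodal pairs and directed cycles of length $3$ or $4$, in either graph, are common.
\end{lemma}

\begin{proof}
Two non-consecutive arcs generate an edge of the polytope, unless they are opposite arcs of a directed $4$-cycle, in which case they generate a quadrilateral. Write $v\perp w$ if no face of dimension at most two contains both $v$ and $w$. Then $v\perp w$ implies that $v$ and $w$ are consecutive.

We claim that $w=-v$ if and only if $v\perp w$ and the following holds: for every arc $y\neq v,w$ that forms an edge of the polytope with neither $v$ nor $w$, there are two $2$-faces, containing $\{v,y\}$ and $\{w,y\}$ respectively, that meet only in $y$.

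Let $v=(a,b)$ and $w=(b,a)$. An arc sharing a tail or a head with $v$ or $w$ forms an edge with it. So any $y=(c,x)$ as above is disjoint from $v$, and the two faces are $\{v,y,(a,x),(c,b)\}$ and $\{w,y,(b,x),(c,a)\}$.

Conversely, let $v\perp w$ with $w\neq-v$, say $v=(a,b)$ and $w=(b,c)$. As $\{v,w\}$ is not a face, it lies in a directed cycle $(a,b,c)$ or $(a,b,c,x)$. In the first case $y=(c,a)$ violates the condition, being cofacial with neither $v$ nor $w$. In the second case $y=(c,x)$ violates it, since every proper face containing $\{v,y\}$ or $\{w,y\}$ also contains $(a,x)$. This proves the claim, so antipodal pairs are common.

The arcs of a directed triangle are pairwise related by $\perp$. In the other graph they are therefore pairwise consecutive with no antipodal pair, and so they form a directed triangle.

Finally, two opposite arcs $v,y$ of a directed $4$-cycle generate a quadrilateral, whose other two vertices are the negatives of the remaining arcs. Applying Lemma~\ref{lem:faces} to the same quadrilateral in the other graph gives a directed $4$-cycle through $v$ and $y$ with the same remaining arcs.
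\end{proof}

\subsection{A shortest counterexample}

Assume that Theorem~\ref{thm:skeleton} fails. Let $C$ be a smallest multiset that is balanced in exactly one of the graphs, say in $G$. Then $C$ is a directed cycle of $G$ of some length $\ell\geq5$, and
\begin{equation}\label{eq:minimal}
\text{every multiset of fewer than $\ell$ arcs that is balanced in $G$ or in $H$ is common.}
\end{equation}
Let $c_i$ be the vertices and $f_i=(c_i,c_{i+1})$ the arcs of $C$, with indices modulo $\ell$. Vertices of $G$ not on $C$ are called \emph{outer}. By \eqref{eq:minimal}, the cycle $C$ is not a sum of closed walks of length less than $\ell$, where antipodal arcs are allowed to cancel. We record this in a convenient form.

\begin{lemma}\label{lem:hub}
Let $x$ be a vertex of $G$ and let $i_1\leq\dots\leq i_h\leq i_{h+1}=i_1+\ell$. Then, for some $j\leq h$,
\[
\dist(x,c_{i_j})+(i_{j+1}-i_j)+\dist(c_{i_{j+1}},x)\geq\ell.
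\]
In particular:
\begin{enumerate}
\item $C$ is isometric, i.e., $\dist(c_i,c_{i+j})=\min\{j,\ell-j\}$ for $0\leq j\leq\ell$, and so it has no chord;
\item the neighbors on $C$ of an outer vertex lie among three successive vertices of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand sides are the lengths of $h$ closed walks with sum $C$. For (i), take $x=c_i$ and the indices $i$ and $i+j$. For (ii), take the indices of all neighbors of $x$ on $C$.
\end{proof}

We now set
\[
S=\{f_i\mid 0\leq i<\ell,\ i\text{ even}\},\qquad T=C\setminus S.
\]
Thus $|S|=\lceil\ell/2\rceil$, and $S$ is not a face of $\Pc_G$.

\begin{definition}
An arc $y\notin S\cup-S$ is \emph{tied} if $S+y$ is contained in a multiset of at most $2|S|$ arcs that is balanced in $H$.
\end{definition}

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item If for some $s\in S$ the set $S-s+y$ lies in a small face that does not contain $-s$, then $y$ is not tied.
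\item Assume that $\face{S-s}$ is small for every $s\in S$. Then either $H$ has a directed cycle of length at most $2|S|$ containing $S$, or $\bigcup_{s\in S}\face{S-s}$ is a proper face of $\Pc_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $y$ is tied, and let $u\in\Pc_H^\Delta$ take the value $1$ on $S-s+y$. These arcs make up at least half of a balanced multiset. So $u$ is $-1$ on the remaining elements, which include $s$.

(ii) If there is no such cycle, every $S$-heavy cycle of $H$ misses some $s\in S$ and is then $(S-s)$-heavy. Now apply Lemma~\ref{lem:faces} in $H$.
\end{proof}

Negating all arcs and relabeling the vertices of $C$ in the opposite direction preserves the whole setup. So, when studying an arc $y=(a,b)$ with an outer endpoint, we may always assume that $b$ is outer.

\subsection{The even case}

\begin{proposition}\label{prop:even}
The length $\ell$ is not even.
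\end{proposition}

\begin{proof}
Suppose that $\ell=2m$, so that $k\geq m-1$ by \eqref{eq:vertices}. No two arcs of $S$ are consecutive and $C$ has no chord, so each $S-s$ is a face. If $S$ were a face of $\Pc_H$, it would be small, and hence a face of $\Pc_G$. So Lemma~\ref{lem:tools}(ii) yields a directed cycle $D\supseteq S$ of $H$ of length at most $2m$.

It suffices to show that all tied arcs lie in $T$. Indeed, this gives $D\subseteq C$, and then $D=C$ by \eqref{eq:minimal}, a contradiction. So let $y=(a,b)\notin C\cup-S$. We choose $s\in S$ such that $R=S-s+y$ has no consecutive arcs and Lemma~\ref{lem:tools}(i) applies. Note that every $R$-heavy cycle has to pass through $y$.

If both endpoints of $y$ are on $C$, then $y\in-T$. For any $s$ there is no $R$-heavy cycle, so $R$ is a face of dimension at most $m-1$.

Now let $b$ be outer. Then $k\geq m$ by \eqref{eq:vertices}. If $a=c_j$ with $j$ odd, take $s=f_{j-1}$. An $R$-heavy cycle would enter $a$ from another vertex of $C$ of odd index, which is impossible. So $R$ is again a face.

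In the remaining case, $a$ is outer or has even index. By Lemma~\ref{lem:hub}(ii), after shifting all indices by an even number, the neighbors of $b$ of even index are among $c_0$ and $c_2$. Take $s=f_2$. The only possible $R$-heavy cycle is $(a,b,c_0,c_1)$. Hence $\face R\subseteq R\cup\{(c_0,b),(a,c_1)\}$. Since $(c_0,b)+(a,c_1)=y+f_0$, this face has dimension at most $m$, and it does not contain $-s$.
\end{proof}

\subsection{The odd case}

From now on $\ell=2p+1$ with $p\geq2$, and $S=\{f_0,f_2,\dots,f_{2p}\}$. The only consecutive arcs of $S$ are $f_{2p}$ and $f_0$. We call this pair the \emph{joint}.

We are free to choose the vertex $c_0$, and we do so such that the number $t$ of common neighbors of $c_{-1}$ and $c_1$ is as small as possible. The face $F=\face{f_{2p},f_0}$ consists of the arcs of the $t$ paths of length two from $c_{-1}$ to $c_1$, and it has dimension $t$.

Let $q$ be the number of outer vertices. By Lemma~\ref{lem:hub}(ii), an outer vertex is adjacent to both $c_{i-1}$ and $c_{i+1}$ for at most one $i$. Thus $q\geq\ell(t-1)\geq5(t-1)$. Since \eqref{eq:vertices} gives $k\geq p+\lfloor q/2\rfloor$, we obtain
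\begin{equation}\label{eq:budget}
k\geq p+t-1,\qquad\text{and}\qquad k\geq p+t\quad\text{if }q\geq2.
\end{equation}

Let $R$ be a set of arcs with no consecutive pair other than possibly the joint, and let $Z$ be an $R$-heavy cycle. The \emph{gaps} of $Z$ are its maximal paths of arcs not in $R$. Counting arcs shows the following, where ``$Z$ uses the joint'' means that both of its arcs lie in $Z\cap R$.
\begin{itemize}
\item If $Z$ does not use the joint, all gaps have length one.
\item If $Z$ uses the joint, at most one gap has length two and the others have length one.
\end{itemize}
Moreover, since $C$ has no chord, a gap of length one between two arcs of $S$ is an arc of $T$.

\begin{lemma}\label{lem:inside}
Let $s\in S$. The only $(S-s)$-heavy cycles are the $4$-cycles using the joint. Moreover, $H$ has a directed cycle of length at most $2p+2$ containing $S$.
\end{lemma}

\begin{proof}
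The gaps of an $(S-s)$-heavy cycle cannot all have length one, as the cycle would then be $C$. So the cycle consists of one gap of length two and a subpath of $C$ through the joint. This subpath avoids $s$ and its two neighboring arcs, so it has length at most $\ell-3$. By isometry, it has length two.

Hence $\face{S-s}$ equals $S-s$ if $s$ belongs to the joint, and $(S-s)\cup F$ otherwise. These faces are small by \eqref{eq:budget}, and their union is $S\cup F$. If this union were a face of $\Pc_H$, it would have dimension at most $t+p-1\leq k$. It would then be a face of $\Pc_G$, although $S$ is not cofacial. We conclude by Lemma~\ref{lem:tools}(ii).
\end{proof}

A \emph{detour arc over} $f_i\in T$ is one of the two arcs of a path of length two from $c_i$ to $c_{i+1}$.

\begin{lemma}\label{lem:tied}
If $y$ is tied, then $y\in T$, or $y$ is a detour arc, or $-y\in F$.
\end{lemma}

\begin{proof}
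Let $y=(a,b)\notin S\cup-S$ be of none of these three types. We choose $s\in S$ such that $R=S-s+y$ has no consecutive pair other than possibly the joint, and such that Lemma~\ref{lem:tools}(i) applies. By Lemma~\ref{lem:inside}, it is enough to examine the $R$-heavy cycles through $y$.

\smallskip
\emph{Case 1: both endpoints are on $C$.} Then $y\in-T$. For $s=f_0$, an $R$-heavy cycle would have even length and all its vertices on $C$. There is no such cycle, so $R$ is a face of dimension at most $p$.

\smallskip
\emph{Case 2: $b$ is outer and $a=c_r$, where $1\leq r\leq2p+1$.} Take $s=f_{2j}$, where $r\in\{2j+1,2j+2\}$. Suppose that $Z$ is an $R$-heavy cycle through $y$. The gap before $y$ starts at the head $c_h$ of an arc of $S-s$, and the gap after $y$ ends at the tail $c_i$ of such an arc.

Assume first that the gap before $y$ has length one. Since $Z$ leaves $c_r$ along $y$ and not along $f_r$, we have $c_h=c_{r-1}$. Thus $f_{r-2}\in S-s$, which happens only for $r=1$. Then $s=f_0$, all gaps have length one, and $b$ is adjacent to $c_1$ and $c_i$. By isometry, $i=2$ or $i=2p$. So $y$ is a detour arc or $-y\in F$, contrary to our assumption.

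Hence the gap before $y$ has length two. Then $Z$ uses the joint and follows $C$ from $c_i$ to $c_h$, so
\[
0<j<p,\qquad 1\leq h\leq2j-1,\qquad r<i\leq2p.
\]
Both $r-h$ and $i-r$ are at most $\ell-3$, so by isometry both are at most two. This forces $r=2j+1$ and $i=r+1$, which again makes $y$ a detour arc.

Therefore $Z$ does not exist, and $\face R$ is $R$ or $R\cup F$, the latter only when $R$ contains the joint. This face has dimension at most $p+t-1$ and does not contain $-s$.

\smallskip
\emph{Case 3: both endpoints are outer.} Now $k\geq p+t$ by \eqref{eq:budget}. Call $(i,j)$ a \emph{bridge} if $0\leq i<j\leq2p+1$, the index $i$ is even, the index $j$ is odd, $b$ is adjacent to $c_i$, and $a$ is adjacent to $c_j$. A bridge is \emph{long} if $j-i\geq3$.

For $s=f_0$, the $R$-heavy cycles are the cycles $(a,b,c_i,\dots,c_j)$ given by the bridges with $i\geq2$. Suppose that none of these bridges is long. Then there is at most one of them, because two would combine into a long one. So $\face R$ has dimension at most $p+1$ and does not contain $-s$, and we are done. The same reasoning applies to $s=f_{2p}$ and the bridges with $j\leq2p-1$. We may thus assume that there are long bridges $(i,j)$ and $(i',j')$ with $i\geq2$ and $j'\leq2p-1$.

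If $j=2p+1$ and $i'=0$, then $a$ and $b$ are both adjacent to $c_0$, and isometry gives $i=2$ and $j'=2p-1$. But then $C$ is the sum of the shorter cycles
\[
(c_0,c_1,c_2,b),\qquad(c_{2p-1},c_{2p},c_0,a),\qquad(a,c_0,b),\qquad(b,c_2,\dots,c_{2p-1},a),
\]
which is impossible. So one of the two long bridges, call it $(i,j)$, satisfies both $i\geq2$ and $j\leq2p-1$. In particular $\ell\geq7$, and isometry gives $j=i+3$. Applying Lemma~\ref{lem:hub} to $x=b$ and the three indices $i$, $i+3$ and $h$, we find that
\begin{equation}\label{eq:far}
\dist(b,c_h)\geq3\ \text{ for } i+4\leq h\leq2p,\qquad\dist(b,c_h)\geq2\ \text{ for }0\leq h\leq i-2.
\end{equation}
Indeed, otherwise the three closed walks would have lengths at most $6$, $\ell-2$ and $\ell-1$ in the first case, and at most $\ell-3$, $6$ and $\ell-2$ in the second.

Take $s=f_{i+2}$, and traverse an $R$-heavy cycle $Z$ starting with $y$. Suppose that $Z$ contains one of $f_{i+4},f_{i+6},\dots,f_{2p}$, and let $f_h$ be the first that we meet. By \eqref{eq:far}, the gap before $f_h$ does not start at $b$. So it starts at the head $c_g$ of one of $f_0,f_2,\dots,f_i$. Since $h-g\geq3$, isometry forces $g=1$ and $h=2p$, and the gap has length two. Then $Z$ uses the joint, so $f_0$ comes right after $f_{2p}$. This is absurd, because $f_0$ has already been traversed.

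Therefore $Z$ does not use the joint, and all its gaps have length one. By \eqref{eq:far}, the only possibility is $Z=(a,b,c_i,c_{i+1})$. Hence
\[
\face R\subseteq R\cup F\cup\{(c_i,b),(a,c_{i+1})\}.
\]
This face has dimension at most $p+t$ and does not contain $-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
By Proposition~\ref{prop:even}, it remains to rule out $\ell=2p+1$. Let $D$ be a shortest directed cycle of $H$ containing $S$, and put $Y=D\setminus S$. By Lemma~\ref{lem:inside} we have $|D|\leq2p+2$, so all arcs of $Y$ are tied.

We first show that $D$ is not common. Otherwise it is a disjoint union of directed cycles of $G$, and by \eqref{eq:minimal} there is only one of them. This cycle is $S$-heavy and contains $S$. By the description of gaps, it is either $C$ or is obtained from $C$ by replacing one arc of $T$ with a path of length two. Since triangles are common, $C$ would be common too. So $D$ is not common, and $|D|\geq\ell$.

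Next, suppose that $-y\in F$ for some $y\in Y$. Then $f_{2p}$, $f_0$ and $y$ are three arcs of a common $4$-cycle. Replacing them in $D$ by the negative of the fourth arc gives a multiset of at most $2p$ arcs that is balanced in $H$. By \eqref{eq:minimal} it is common, and then so is $D$. This contradiction and Lemma~\ref{lem:tied} show that $Y$ consists of arcs of $T$ and detour arcs.

\smallskip
\emph{Assume that $|D|=2p+1$.} Since $D\neq C$, the set $Y$ contains a detour arc $y$ over some $f_i\in T$. Let $y'$ be the other arc of the same path, so that $y=f_i+(-y')$ in both polytopes. Replacing $y$ in $D$ by $f_i$ and $-y'$ shows that $-y'$ is tied. By symmetry we may assume $y=(c_i,b)$, and then $-y'=(c_{i+1},b)$ with $i+1\in\{2,4,\dots,2p\}$. This arc is of none of the three types in Lemma~\ref{lem:tied}, a contradiction.

\smallskip
\emph{Assume that $|D|=2p+2$.} Then $|Y|>|T|$. So there are an arc $f\in T$ and distinct $y_1,y_2\in Y$, each of which equals $f$ or is a detour arc over $f$. From here on we work in $H$, and we write $f=(\alpha,\gamma)$.

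Since triangles are common, each $y_i$ equals $f$ or lies on a path of length two from $\alpha$ to $\gamma$. Two arcs of $D$ share neither a tail nor a head. Hence, up to order, $y_1=(\alpha,\beta_1)$ and $y_2=(\beta_2,\gamma)$, where $\beta_1$ and $\beta_2$ are common neighbors of $\alpha$ and $\gamma$. We have $\beta_1\neq\beta_2$, as otherwise $f$ would shorten $D$.

Thus $D$ consists of $y_1$, a path $Q_1$ from $\beta_1$ to $\beta_2$, the arc $y_2$, and a path $Q_2$ from $\gamma$ to $\alpha$. Here $|Q_1|+|Q_2|=2p$ and $|Q_1|\geq1$. Moreover $|Q_2|\geq2$, because $-f\notin D$. Now $D$ is the sum of the three closed walks
\[
Q_2+f,\qquad Q_1+y_2+(\gamma,\beta_1),\qquad y_1+(\beta_1,\gamma)+(\gamma,\alpha),
\]
each of length at most $2p$. By \eqref{eq:minimal}, $D$ is common. This last contradiction proves that the isomorphism is linear.

A linear bijection between the vertex sets induces an isomorphism of the graphic matroids. Conversely, isomorphic matroids have unimodularly equivalent polytopes by \cite[Theorem 4.6]{DJK}.
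\end{proof}

\begin{corollary}
Let $G$ and $H$ be $3$-connected simple graphs, and let $G$ have $n$ vertices. Then $G$ and $H$ are isomorphic if and only if $\Pc_G$ and $\Pc_H$ have isomorphic $\lfloor(n-1)/2\rfloor$-skeleta.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:skeleton} with Whitney's theorem that a $3$-connected simple graph is determined by its graphic matroid \cite[Section 5.3]{Oxley}.
\end{proof}

\section{Future directions}\label{sec:future}

We end with three problems that our methods do not settle.

\begin{question}
Does Theorem~\ref{thm:skeleton} hold for all regular matroids? Our proof relies on taking every second arc of a cycle, and a circuit of a regular matroid comes with no cyclic order.
\end{question}

\begin{question}
Does the facet-ridge graph of $\Pc_M$ determine the matroid? For arbitrary centrally symmetric reflexive polytopes, this graph does not determine the combinatorial type. Indeed, by Example~\ref{ex:cycle}, the polar of the symmetric edge polytope of the $6$-cycle has the same facet-ridge graph as the $6$-dimensional cube.
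\end{question}

\begin{question}
Does Proposition~\ref{prop:antipode} remain true for centrally symmetric polytopes that are not reflexive?
\end{question}

\end{document}
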